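\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Nh}{N_\mathrm{h}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\Jt}{\tilde J}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\begin{center}
{\Large\bf Certified effective couplings of all orders\\ from Restricted Boltzmann Machines}

\medskip Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf\boldmath
A trained Restricted Boltzmann Machine defines a spin Hamiltonian with interactions of every order. Current prescriptions for reading off these interactions rely on a Gaussian approximation, sum $2^n$ terms for one $n$-body coupling, and must scan all tuples of spins to locate the important ones. We remove these three restrictions. For arbitrary weights, we write all the couplings at once as a short sum of products with total Euclidean error at most $\varepsilon$. The number of terms is polylogarithmic in $1/\varepsilon$ and, at fixed weight norm, independent of the number of spins. This leads to a deterministic algorithm that lists every coupling above a threshold $\theta$, whatever its order, and computes the norm of all those it omits. Its cost is nearly linear in the number of spins and, up to logarithms, at most quadratic in $1/\theta$. A smaller exponent, even for detecting a single such coupling, would beat exhaustive search for Max-SAT by an exponential factor. The mapping and the algorithm extend to Potts variables. We also obtain the sharp decay rate of the interactions with their order, and an error bound for the Gaussian approximation.
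}

\tableofcontents

\section{Introduction}

Energy-based models describe a dataset through a Boltzmann distribution $p\propto e^{-\Ham}$. After training, $\Ham$ can be examined like any physical Hamiltonian, and one can ask which variables interact and how strongly. The inverse Ising approach~\cite{nguyen} answers this question for pairs. To go further one needs the generalized Ising model (GIM) on $N$ spins $\sigma_j=\pm1$,
\begin{equation}\label{eq:gim}
\Ham(\bm\sigma)=\mathrm{const}-\sum_{S\neq\emptyset}J_S\,\sigma_S,\qquad \sigma_S=\prod_{j\in S}\sigma_j ,
\end{equation}
where $S$ runs over the subsets of $\{1,\dots,N\}$. The \emph{order} of $J_S$ is $n=|S|$, and the couplings of order one are the fields.

Fitting $2^N-1$ parameters directly is impossible. The Restricted Boltzmann Machine (RBM) offers a compact alternative. Summing over its $\Nh$ binary hidden units leaves
\begin{equation}\label{eq:rbm}
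\Ham(\bm\sigma)=-\sum_j\eta_j\sigma_j-\sum_{i=1}^{\Nh}\ln\cosh x_i,\qquad x_i=\zeta_i+\sum_jw_{ij}\sigma_j .
\end{equation}
A machine with $\{0,1\}$ units, weights $W_{ij}$ and biases $b_j,c_i$ takes this form with $w_{ij}=W_{ij}/4$, $\eta_j=b_j/2+\sum_iw_{ij}$ and $\zeta_i=c_i/2+\sum_jw_{ij}$.

Decelle, Furtlehner, Navas G\'omez and Seoane~\cite{decelle} showed how to pass from Eq.~\eqref{eq:rbm} to Eq.~\eqref{eq:gim}, and recovered known two- and three-body models from trained machines. Their exact expression for $J_S$ is an average over $2^N$ configurations. They evaluate it by treating the input that a hidden unit receives from outside $S$ as a Gaussian variable. As they point out, this step is unsafe for heavy-tailed weights. They also report that a single coupling becomes intractable near $n=30$, and that a scan over all tuples is already tedious at $n=4$. The method therefore cannot certify the values it returns, nor exclude a strong interaction at an order that was not scanned.

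Here we solve both problems for every RBM. The weights enter our guarantees only through
\begin{equation}\label{eq:s}
s=\max_i\Big(\sum_jw_{ij}^2\Big)^{1/2},
\end{equation}
and the biases do not enter at all.

Section~\ref{sec:map} reviews earlier mappings, derives ours, and builds the search for large couplings on it. Section~\ref{sec:tests} treats the decay with the order, the Gaussian approximation, and the optimality of our costs. Limitations and conclusions follow in Sections~\ref{sec:lim} and~\ref{sec:conc}. The longer estimates are in the appendices.

\section{The RBM as a many-body spin model}\label{sec:map}

\subsection{Previous attempts}

Closed formulas for the couplings in $\{0,1\}$ variables were obtained in Refs.~\cite{cossu,bulso}. They are alternating sums with $2^n$ terms, and Ref.~\cite{decelle} found them unreliable on trained machines. Di Sarra and Roudi~\cite{disarra} recently studied their statistics for random weights, using the fact that the sum factorizes for an exponential activation. For $\pm1$ spins, the closest works are Ref.~\cite{decelle} and its extension to Potts variables~\cite{potts}, which again evaluates the couplings through a large-$N$ approximation. Expansions in the monomials $\sigma_S$ have also been used to bound the expressive power of neural quantum states~\cite{wang,paul}.

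Other methods use only evaluations of the energy. The algorithm of Goldreich and Levin and of Kushilevitz and Mansour~\cite{gl,km} finds the large coefficients of a bounded function in polynomial time. It groups them and discards the groups of small total weight. Related sampling methods have been applied to neural networks~\cite{reing,spex}. These algorithms are randomized, and without a sparsity assumption the sampling cost of an accuracy $\varepsilon$ grows as $\varepsilon^{-2}$. For a tensor already given in low-rank form, group weights can be computed by contraction. This is used in sensitivity analysis~\cite{sobol} and in the beam search of Chertkov \textit{et al.}~\cite{chertkov}, which keeps a fixed number of candidates and can miss the largest entry.

We borrow the pruning principle and the contraction from these works, and splitting by dyadic intervals from Ref.~\cite{cm}. We also use two classical analytic tools. One is the characteristic function of a sum of random signs, as in Haagerup's work on the Khintchine inequality~\cite{haagerup}. The other is the exponential convergence of equispaced quadrature~\cite{tw}.

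Our contributions are (i) an explicit low-rank form of the whole GIM, with a proven error and a rank independent of $N$, (ii) a complete deterministic search over all orders whose cost is polylogarithmic in $1/\varepsilon$, and (iii) reductions that give matching conditional lower bounds. We know of no earlier mapping with these guarantees.

\subsection{From the RBM to a short sum of products}

Let $\E$ be the uniform average over the spins. The monomials $\sigma_S$ are orthonormal, so $J_S=-\E[\sigma_S\Ham]$. By Parseval's identity, the mean square of any function is the sum of its squared coefficients.

We start from the classical Fourier transform $\int\sech^2(x)\,e^{-\ii kx}dx=\pi k/\sinh(\pi k/2)$. Inverting it and integrating twice from $x=0$ gives
\begin{equation}\label{eq:levy}
\ln\cosh x=\int_0^\infty(1-\cos kx)\,\nu(k)\,dk,\qquad \nu(k)=\frac1{k\sinh(\pi k/2)} .
\end{equation}
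Each mode factorizes over the spins:
\begin{equation}\label{eq:factor}
e^{\ii kx_i}=e^{\ii k\zeta_i}\prod_j\big(\cos kw_{ij}+\ii\sigma_j\sin kw_{ij}\big).
\end{equation}
The coefficient of $\sigma_S$ in $\cos kx_i$ is therefore
\begin{equation}\label{eq:g}
g_{iS}(k)=\cos\Big(k\zeta_i+\frac{\pi|S|}2\Big)\prod_{j\in S}\sin kw_{ij}\prod_{j\notin S}\cos kw_{ij}.
\end{equation}
Write $\eta_S=\eta_j$ if $S=\{j\}$ and $\eta_S=0$ otherwise. For every $S\ne\emptyset$ we obtain the exact formula
\begin{equation}\label{eq:exact}
J_S=\eta_S-\sum_i\int_0^\infty g_{iS}(k)\,\nu(k)\,dk .
\end{equation}
Neither the sum over $2^N$ configurations nor the one over $2^n$ remains.

We now discretize the integral on a single grid that serves all couplings. Given $\varepsilon>0$, set
\begin{equation}\label{eq:par}
\Lambda=\max\Big\{\pi,\ \ln\frac{4\Nh(1+s)}{\varepsilon}\Big\},\qquad D=\max\{\Lambda,\,2s\sqrt\Lambda\},\qquad L=\Big\lceil\frac{2\Lambda D}{\pi^2}\Big\rceil ,
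\end{equation}
and take the nodes $k_l=(l+\frac12)\pi/D$ with weights $a_l=\pi\nu(k_l)/D$. We call unit $i$ \emph{active} if $|\zeta_i|\le D$ and \emph{saturated} otherwise. A saturated unit is almost linear in the spins, so we absorb it into the fields by setting $\tilde\eta_j=\eta_j+\sum_{i\ \mathrm{saturated}}\sgn(\zeta_i)w_{ij}$. Our mapping is
\begin{equation}\label{eq:finite}
\boxed{\ \Jt_S=\tilde\eta_S-\sum_{i\ \mathrm{active}}\ \sum_{l=0}^{L-1}a_l\,g_{iS}(k_l).\ }
\end{equation}

\begin{theorem}\label{thm:map}
For every RBM and every $\varepsilon>0$,
\begin{equation}\label{eq:err}
\sum_{S\neq\emptyset}(J_S-\Jt_S)^2\le\varepsilon^2 .
\end{equation}
The number of nodes is $L=O(\Lambda^2+s\Lambda^{3/2})$, and a coupling of any order costs $O(N\Nh L)$ operations.
\end{theorem}

The proof is in Appendix~\ref{app:err}. The bound covers the accumulated error of all $2^N-1$ parameters, and it needs no assumption on the distribution of the weights. For example, with $\Nh=100$, $s=2$ and $\varepsilon=10^{-6}$, Eq.~\eqref{eq:par} gives $L=89$ for any number of spins.

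\subsection{Finding all the large couplings}\label{sec:search}

The product form also lets us sum $\Jt_S^2$ over exponentially many sets at once. Let $r=(i,l,\pm)$ run over active units, nodes and two signs, so that it takes at most $R=2\Nh L$ values. Put $c_r=-\frac12a_le^{\pm\ii k_l\zeta_i}$ and $\varphi_{rj}=\pm k_lw_{ij}$. For $|S|\ge2$, Eq.~\eqref{eq:finite} reads
\begin{equation}\label{eq:cp}
\Jt_S=\sum_rc_r\prod_{j\in S}\ii\sin\varphi_{rj}\prod_{j\notin S}\cos\varphi_{rj}.
\end{equation}
Introduce one matrix for a spin that is present in $S$ and one for a spin that is absent,
\begin{equation}\label{eq:PA}
(\mP_j)_{rr'}=\sin\varphi_{rj}\sin\varphi_{r'j},\qquad(\mA_j)_{rr'}=\cos\varphi_{rj}\cos\varphi_{r'j}.
\end{equation}
All products of these matrices are taken \emph{entrywise}. With $\langle\mathsf X\rangle=\sum_{r,r'}c_r\bar c_{r'}\mathsf X_{rr'}$, we have
\begin{equation}\label{eq:square}
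\Jt_S^2=\Big\langle\prod_{j\in S}\mP_j\prod_{j\notin S}\mA_j\Big\rangle .
\end{equation}

Adding uncoupled spins if necessary, assume that $N\geq2$ is a power of two. An interval of sites is \emph{dyadic} if it arises from $\{1,\dots,N\}$ by repeated halving. Each range $\{j+1,\dots,N\}$ has a partition $\mathcal D_j$ into at most $\log_2N$ dyadic intervals. For a dyadic interval $I=\{a,\dots,b\}$ and a nonempty set $A\subseteq\{1,\dots,a-1\}$, define the \emph{box}
\begin{equation}
\Bx(A,I)=\big\{S:\ S\cap\{1,\dots,a-1\}=A,\ \ S\cap I\neq\emptyset\big\}.
\end{equation}
All its members have order at least two. Summing Eq.~\eqref{eq:square} over the box gives its weight,
\begin{equation}\label{eq:weight}
\tilde W(A,I)=\Big\langle\underbrace{\prod_{j\in A}\mP_j\prod_{j<a,\,j\notin A}\mA_j}_{\mathsf U}\ \underbrace{\Big[\prod_{j\in I}(\mA_j+\mP_j)-\prod_{j\in I}\mA_j\Big]\prod_{j>b}(\mA_j+\mP_j)}_{\mathsf G_I}\Big\rangle .
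\end{equation}

Fix a threshold $\theta>0$ and an accuracy $\varepsilon\le\theta/4$. The search starts from the boxes $\Bx(\{j\},I)$ with $I\in\mathcal D_j$, which partition the sets of order at least two. Each box is processed as follows.
\begin{enumerate}
\item If $\tilde W(A,I)<(\theta-\varepsilon)^2$, discard it. Otherwise it is \emph{retained}.
\item If it is retained and $|I|>1$, replace it by the two boxes with the same $A$ and the two halves of $I$.
\item If it is retained and $I=\{j\}$, let $S=A\cup\{j\}$. Output $S$ and $\Jt_S$ if $|\Jt_S|\ge\theta-\varepsilon$. In either case, replace the box by the boxes $\Bx(S,I')$ with $I'\in\mathcal D_j$.
\end{enumerate}
The cost is governed by the size of the GIM at resolution $\theta$,
\begin{equation}\label{eq:M}
M(\theta)=\sum_{|S|\ge2}|S|\,\min\{1,\,J_S^2/\theta^2\},
\end{equation}
which the algorithm does not need to know.

\begin{theorem}\label{thm:search}
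Among the sets of order at least two, the output list $\mathcal L$ contains every $S$ with $|J_S|\ge\theta$ and no $S$ with $|J_S|<\theta-2\varepsilon$. The search also determines, within $\varepsilon$, the norm of everything omitted,
\[
\rho=\Big(\sum_{|S|\ge2,\ S\notin\mathcal L}J_S^2\Big)^{1/2}.
\]
The number of operations is
\begin{equation}\label{eq:cost}
O\big(R^2\,[N+M(\theta)]\log N\big),\qquad\text{and always}\qquad M(\theta)\le\Nh^2s^2/\theta^2 .
\end{equation}
\end{theorem}

\begin{proof}
Step 2 partitions a box, and step 3 partitions it after removing the set that it examines. If $|J_S|\ge\theta$, then $|\Jt_S|\ge\theta-\varepsilon$ by Eq.~\eqref{eq:err}. No box containing $S$ is discarded, so $S$ is eventually output. Conversely, an output set has $|J_S|\ge|\Jt_S|-\varepsilon\ge\theta-2\varepsilon$.

The total weight of the initial boxes minus $\sum_{S\in\mathcal L}\Jt_S^2$ is the squared norm of the omitted $\Jt_S$. By Eq.~\eqref{eq:err} and the triangle inequality, its square root is within $\varepsilon$ of $\rho$.

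By the same inequality, a retained box satisfies $\sum_{S\in\Bx}J_S^2\ge(\theta-2\varepsilon)^2\ge\theta^2/4$. Hence $\sum_{S\in\Bx}\min\{1,J_S^2/\theta^2\}\ge1/4$. Now fix a length of $I$. A set $S$ meets at most $|S|$ dyadic intervals of that length, and $S$ and $I$ determine $A$. So $S$ lies in at most $|S|$ boxes of that length, and at most $4M(\theta)$ such boxes are retained. No box is visited twice. A retained box creates two new ones if $|I|>1$, and at most $\log_2N$ if $|I|=1$. Altogether, at most $[N+12M(\theta)]\log_2N$ boxes are tested. Each costs $O(R^2)$ operations after a preprocessing of cost $O(NR^2)$, as detailed in Appendix~\ref{app:cost}.

Finally, let $f=\sum_i\ln\cosh x_i$, and let $\partial_jf$ be half the difference between its values at $\sigma_j=1$ and $\sigma_j=-1$. Since $\ln\cosh$ is 1-Lipschitz, $|\partial_jf|\le\sum_i|w_{ij}|$. Parseval's identity and the triangle inequality give
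\begin{equation}\label{eq:infl}
\theta^2M(\theta)\le\sum_{|S|\ge2}|S|J_S^2\le\sum_j\E(\partial_jf)^2\le\sum_j\Big(\sum_i|w_{ij}|\Big)^2\le\Nh^2s^2 ,
\end{equation}
which completes the proof.
\end{proof}

If the machine encodes $K$ interactions of order at most $n$, then $M(\theta)\le nK$ for every $\theta$. The search then performs $O((N+nK)\log N)$ tests, whereas a scan of order $n$ alone involves $2^n\binom Nn$ terms per hidden unit. A background of weak couplings, as expected after training, adds at most $\theta^{-2}\sum|S|J_S^2$ to $M(\theta)$, with the sum taken over the background.

The total strength of each order is available without any search. By Eq.~\eqref{eq:square}, for $n\ge2$,
\begin{equation}\label{eq:spectrum}
\sum_{|S|=n}\Jt_S^2=\text{coefficient of $z^n$ in }\Big\langle\prod_j(\mA_j+z\mP_j)\Big\rangle .
\end{equation}
Expanding the product costs $O(N^2R^2)$ operations. In particular, we obtain within $\varepsilon$ the Euclidean distance from the couplings of an RBM to those of the nearest pairwise model.

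\subsection{Potts variables}\label{sec:potts}

Let $v_j$ take $q$ values, let the hidden inputs be $x_i=\zeta_i+\sum_jw_{ij}(v_j)$, and allow arbitrary single-site fields. Choose positive reference probabilities $p_j(v)$, and let $\E$ now denote the average over their product. The energy has a unique orthogonal decomposition $\Ham=\mathrm{const}-\sum_{S\ne\emptyset}J_S(\bm v_S)$ in which each $J_S$ has zero mean in each of its arguments~\cite{hoeffding48}. Uniform $p_j$ give the zero-sum gauge. The size of an interaction is $\|J_S\|=(\E J_S^2)^{1/2}$.

Shift $\zeta_i$ so that $\E w_{ij}=0$, and let $\chi_{ij}(k)=\E\,e^{\ii kw_{ij}}$. Splitting each factor of $e^{\ii kx_i}$ into its mean and its fluctuation replaces Eq.~\eqref{eq:g} by
\begin{equation}
g_{iS}(k;\bm v_S)=\mathrm{Re}\Big[e^{\ii k\zeta_i}\prod_{j\in S}\big(e^{\ii kw_{ij}(v_j)}-\chi_{ij}(k)\big)\prod_{j\notin S}\chi_{ij}(k)\Big].
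\end{equation}
With centered fields, Eqs.~\eqref{eq:exact} and~\eqref{eq:finite} are otherwise unchanged.

Theorems~\ref{thm:map} and~\ref{thm:search} then hold with $\|\cdot\|$ in place of the absolute value, and with the half-range $\omega_{ij}=\frac12(\max_vw_{ij}-\min_vw_{ij})$ in place of $w_{ij}$ in Eq.~\eqref{eq:s}. Only three steps of the proofs need checking.
\begin{enumerate}
\item Appendix~\ref{app:err} uses only orthogonality and the bound $\E e^{t(x_i-\zeta_i)}\le e^{t^2s^2/2}$. The latter follows from Hoeffding's lemma~\cite{hoeffding63}: a centered variable $Y$ of half-range $\omega$ satisfies $\E e^{tY}\le e^{t^2\omega^2/2}$.
\item Eq.~\eqref{eq:square} gives $\|\Jt_S\|^2$ if we set $(\mA_j)_{rr'}=\E e^{\ii\varphi_{rj}}\,\E e^{-\ii\varphi_{r'j}}$ and $(\mA_j+\mP_j)_{rr'}=\E e^{\ii(\varphi_{rj}-\varphi_{r'j})}$.
\item In Eq.~\eqref{eq:infl}, $(\partial_jf)^2$ becomes the variance of $f$ over $v_j$, which is at most $(\sum_i\omega_{ij})^2$.
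\end{enumerate}
The single-site averages make the preprocessing $q$ times more expensive. The search returns the sets and their norms, and Eq.~\eqref{eq:finite} supplies any desired entry of an interaction.

\section{Analytical tests}\label{sec:tests}

We return to Ising spins and examine three questions:
\begin{enumerate}
\item How strong can the interactions of high order be?
\item When can the Gaussian approximation be trusted?
\item Can the costs in Theorems~\ref{thm:map} and~\ref{thm:search} be lowered?
\end{enumerate}

\subsection{Decay of the couplings with the order}

The square of the product of sines and cosines over $j$ in Eq.~\eqref{eq:g} is a probability distribution on sets. It includes each site $j$ independently with probability $\sin^2kw_{ij}$, so the mean order is at most $k^2s^2$. Order $n$ thus requires $k\gtrsim\sqrt n/s$, where $\nu(k)$ is exponentially small. Appendix~\ref{app:decay} turns this observation into the following bounds on $T_n=(\sum_{|S|\ge n}J_S^2)^{1/2}$.

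\begin{theorem}\label{thm:decay}
For each $s>0$ there are positive constants $C_s$ and $C'_s$, depending only on $s$, such that every RBM of weight norm $s$ satisfies
\begin{equation}
T_n\le C_s\,\Nh\,e^{-\pi\sqrt n/(2s)}\qquad(n\ge2).
\end{equation}
For every even $n\ge2$, some RBM with one hidden unit and weight norm $s$ has $T_n\ge C_s'\,n^{-3/4}e^{-\pi\sqrt n/(2s)}$.
\end{theorem}

The rate $\pi/(2s)$ is therefore the best one that holds for all $N$. It is the counterpart for spins of Hille's decay law for the Hermite coefficients of functions analytic in a strip~\cite{hille}. Di Sarra and Roudi~\cite{disarra} found that low orders typically dominate the $\{0,1\}$ couplings in Gaussian ensembles of weights. Theorem~\ref{thm:decay} concerns the Ising couplings and applies to each individual machine.

\subsection{Comparison with the Gaussian approximation}

The estimate $J_S^{\rm G}$ of Ref.~\cite{decelle} replaces $\sum_{j\notin S}w_{ij}\sigma_j$ by a centered Gaussian of the same variance. In Eq.~\eqref{eq:g}, this amounts to replacing each $\cos kw_{ij}$ with $j\notin S$ by $e^{-k^2w_{ij}^2/2}$. Both $\cos u$ and $e^{-u^2/2}$ lie between $1-u^2/2$ and $1-u^2/2+u^4/8$, and both have modulus at most one. Replacing the factors one at a time and using $|\sin u|\le|u|$, we find
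\begin{equation}\label{eq:gauss}
|J_S-J_S^{\rm G}|\le\kappa_n\sum_i\prod_{j\in S}|w_{ij}|\sum_{j\notin S}w_{ij}^4,\qquad\kappa_n=\frac18\int_0^\infty\frac{k^{n+3}\,dk}{\sinh(\pi k/2)} .
\end{equation}
For $n=2$ the integral is the fourth derivative of $\sech^2$ at the origin, so $\kappa_2=2$. This justifies the approximation when the individual weights are small.

A large $N$ is not enough, however. Take one unit with $\zeta=0$ and weights $(B,B,3B,N^{-1/2},\dots,N^{-1/2})$, where $B>0$. Replacing $\ln\cosh x$ by $|x|$ and dropping the small weights changes both $J_S$ and $J_S^{\rm G}$ by $O(1)$, uniformly in $B$ and $N$. Since $|\sigma_1+\sigma_2+3\sigma_3|=3+\sigma_1\sigma_3+\sigma_2\sigma_3$, the true couplings are
\[
J_{13}=J_{23}=B+O(1),\qquad J_{12}=O(1).
\]
With $Z$ a standard normal variable, the Gaussian estimate is instead
\[
J_{12}^{\rm G}=\frac B4\,\E\big[\,|3Z+2|+|3Z-2|-6|Z|\,\big]+O(1)=\frac B2\,\E\,(2-3|Z|)_++O(1).
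\]
The coefficient of $B$ is about $0.26$. For large $B$ the approximation thus creates a spurious bond a quarter as strong as the real ones, at every system size. Eq.~\eqref{eq:finite} remains accurate to $\varepsilon$.

\subsection{Optimality of the costs}

Up to logarithms, our cost is linear in $s$ for one coupling and quadratic in $1/\theta$ for the search. The second exponent cannot be lowered for listing, because an RBM of polynomial size can have $\Omega(\theta^{-2})$ couplings above an exponentially small $\theta$ (Appendix~\ref{app:hard}). One might still hope to decide faster whether \emph{any} many-body coupling is large. We call \emph{detection} the task of distinguishing
\[
\max_{|S|\ge3}|J_S|\ge\theta\qquad\text{from}\qquad\max_{|S|\ge3}|J_S|<\theta-2\varepsilon .
\]
Appendix~\ref{app:hard} proves the following reductions. All inputs are rational, and $\ell$ is their total bit length.

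\begin{theorem}\label{thm:hard}
Let $\alpha\ge0$.
\begin{enumerate}
\item[(a)] Suppose that one pair coupling of an RBM with one hidden unit can be computed within $\varepsilon$ in time $(1+s)^\alpha\poly(\ell,\log\frac1\varepsilon)$. Then the solutions of Subset Sum with $m$ positive integers and target $T$ can be counted in time $T^\alpha\poly(m,\log T)$.
\item[(b)] Suppose that detection can be solved in time $(1+\theta^{-\alpha})\poly(\ell,s,\theta/\varepsilon)$. Then Max-SAT with $N$ variables and $m$ clauses of any width can be solved in time $2^{\alpha N/2}\poly(N,m)$.
\end{enumerate}
\end{theorem}

Our algorithms attain $\alpha=1$ in (a) and $\alpha=2$ in (b). Any $\alpha<2$ in (b) would beat exhaustive search for Max-SAT by an exponential factor. In particular, it would refute the Strong Exponential Time Hypothesis (SETH), which states that there is no $\delta>0$ such that $k$-SAT is solvable in time $O(2^{(1-\delta)N})$ for all $k$~\cite{ip}. Abboud \textit{et al.}~\cite{abhs} proved that SETH excludes a time $T^{1-\delta}2^{o(m)}$ for Subset Sum, for any $\delta>0$, so it also excludes $\alpha<1$ in (a). Both exponents are thus optimal if SETH holds. Reaching $\alpha=0$ in either case would imply $\mathrm P=\mathrm{NP}$.

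\section{Limitations of the current approach}\label{sec:lim}

First, this work is analytical, and we have not implemented the algorithms. Eq.~\eqref{eq:finite} is cheap, but the search stores tables with $O(NR^2)$ entries, which will be demanding for wide hidden layers. We do not claim that its dependence on $\Nh$ or $s$ is optimal.

Second, our guarantees concern the Hamiltonian that the machine has learned. A good fit alone does not make its couplings those of the data. To see this, let the data be independent spins of mean $\mu\in(0,1)$. Take one hidden unit with $\zeta=0$ and weights $(1,1,N^{-1/2},\dots,N^{-1/2})$, and set $\eta_j=\operatorname{artanh}\mu-w_j$. The RBM distribution is proportional to $p_{\rm data}\,(1+e^{-2x})$. By Hoeffding's lemma, its total variation distance from the data is at most $\E_{\rm data}e^{-2x}\le e^{6-2\mu\sqrt N}$. Yet in Eq.~\eqref{eq:pair} below we have $|X|\le2$ with probability at least $3/4$, so $J_{12}\ge\frac3{16}\ln(1+\tanh^22)>0.1$ for all $N$.

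The cause is that the uniform average probes configurations that the data almost never visit. In this example, taking the data frequencies as the $p_j$ of Section~\ref{sec:potts} removes the problem, since then $\sum_{|S|\ge2}\|J_S\|^2\le\E_{\rm data}e^{-4x}\le e^{24-4\mu\sqrt N}$. We have no such guarantee for correlated data.

\section{Conclusions}\label{sec:conc}

The effective Ising or Potts Hamiltonian of an RBM can be computed to any prescribed accuracy, without a Gaussian approximation and without a cutoff on the order. Its large interactions can be listed deterministically, together with the norm of the remainder. One can therefore establish that a trained machine contains no strong interaction other than those reported. Natural next steps are to reduce the quadratic cost in the number of hidden units, and to find conditions on the data under which the certified couplings of the machine are also those of the underlying system.

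\appendix

\section{Error of the finite sum}\label{app:err}

We prove Theorem~\ref{thm:map}. Let $Q_L(x)=\sum_{l<L}a_l(1-\cos k_lx)$. We first show that, for all real $x$,
\begin{equation}\label{eq:scalar}
0\le\ln\cosh x-Q_L(x)\le\ln\big(1+e^{2|x|-4D}\big)+2e^{-\Lambda}.
\end{equation}

\paragraph{Discretization.} Poisson summation for the Schwartz function $\sech^2$ gives
\[
\sum_{m\in\mathbb Z}(-1)^m\sech^2(x+2mD)=\sum_{l\ge0}a_lk_l^2\cos k_lx=Q_\infty''(x).
\]
Both series converge locally uniformly. We pair $m$ with $-m$, integrate twice from $0$, and use
\begin{equation}\label{eq:id}
\ln\cosh(y+x)+\ln\cosh(y-x)-2\ln\cosh y=\ln\Big(1+\frac{\sinh^2x}{\cosh^2y}\Big).
\end{equation}
The result is
\[
\ln\cosh x-Q_\infty(x)=\sum_{m\ge1}(-1)^{m-1}\ln\Big(1+\frac{\sinh^2x}{\cosh^2(2mD)}\Big).
\]
The terms alternate in sign and decrease in modulus. The sum therefore lies between zero and its first term, which is at most $\ln(1+e^{2|x|-4D})$.

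\paragraph{Truncation.} The function $\nu(k)=\frac2k\sum_{m\ge0}e^{-(2m+1)\pi k/2}$ is convex, so the midpoint rule underestimates its integral. The omitted cells start at $k_*=L\pi/D\ge2\Lambda/\pi\ge2$, and $\nu(k)\le1.01\,e^{-\pi k/2}$ for $k\ge2$. Hence
\[
0\le Q_\infty-Q_L\le2\sum_{l\ge L}a_l\le2\int_{k_*}^\infty\nu(k)\,dk\le2e^{-\Lambda}.
\]
This proves Eq.~\eqref{eq:scalar}.

\paragraph{Average over the spins.} Define $\tilde\Ham$ from Eq.~\eqref{eq:rbm} by replacing $\ln\cosh x_i$ with $Q_L(x_i)$ for active units, and with $\sgn(\zeta_i)x_i-\ln2$ for saturated ones. Its couplings are exactly the $\Jt_S$. Put $y_i=x_i-\zeta_i$. The error $\delta_i$ made on unit $i$ satisfies
\[
0\le\delta_i\le\ln\big(1+e^{2(|y_i|-D)}\big)+2e^{-\Lambda}.
\]
For an active unit this follows from Eq.~\eqref{eq:scalar} and $|x_i|\le|y_i|+D$. For a saturated unit, $\delta_i=\ln(1+e^{-2\sgn(\zeta_i)x_i})$ and $-\sgn(\zeta_i)x_i\le|y_i|-D$.

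Let $\lambda=\Lambda/D$. By Eq.~\eqref{eq:par}, we have $\lambda\le1$, $4\lambda^2s^2\le\Lambda$ and $1/\lambda\le1+2s/\sqrt\pi$. For $u\geq0$, the inequality $(1+u)^\lambda\le1+u^\lambda$ gives $\ln(1+u)\le u^\lambda/\lambda$. Moreover, $\E e^{ty_i}=\prod_j\cosh tw_{ij}\le e^{t^2s^2/2}$. Therefore
\[
\E\ln^2\big(1+e^{2(|y_i|-D)}\big)\le\frac{e^{-4\lambda D}}{\lambda^2}\,\E e^{4\lambda|y_i|}\le\frac{2e^{-4\Lambda+8\lambda^2s^2}}{\lambda^2}\le\frac{2e^{-2\Lambda}}{\lambda^2}.
\]
It follows that $(\E\delta_i^2)^{1/2}\le(\sqrt2/\lambda+2)e^{-\Lambda}\le4(1+s)e^{-\Lambda}\le\varepsilon/\Nh$. The triangle inequality gives $\E(\Ham-\tilde\Ham)^2\le\varepsilon^2$, and Parseval's identity gives Eq.~\eqref{eq:err}. The counts of nodes and operations follow from Eqs.~\eqref{eq:g}, \eqref{eq:par} and~\eqref{eq:finite}.\qed

\section{Decay with the order}\label{app:decay}

We prove Theorem~\ref{thm:decay}.

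\paragraph{Upper bound.} Let $Y_{ik}$ be a sum of independent Bernoulli variables with means $\sin^2kw_{ij}$. Then $\E Y_{ik}\le u^2$, where $u=ks$. Minkowski's inequality applied to Eq.~\eqref{eq:exact} gives
\[
T_n\le\sum_i\int_0^\infty\Pr(Y_{ik}\ge n)^{1/2}\,\nu(k)\,dk .
\]
For $k\le1$ we use the union bound $\Pr(Y_{ik}\ge n)\le u^{2n}/n!$ and $\nu(k)\le2/(\pi k^2)$. This range contributes at most $s^n/\sqrt{n!}$ per unit, which is bounded by a constant depending on $s$ times $e^{-\pi\sqrt n/(2s)}$.

For $k\ge1$ we have $\nu(k)\le3e^{-\pi k/2}$. If $u<\sqrt n$, apply Markov's inequality to $z^{Y_{ik}}$ with $z=\sqrt n/u$. Since $\ln z\ge1-1/z$,
\[
\Pr(Y_{ik}\ge n)\le z^{-n}e^{(z-1)u^2}\le e^{-(\sqrt n-u)^2}.
\]
If $u\geq\sqrt n$, we bound the probability by one. With $t=\sqrt n-ks$, the range $k\ge1$ contributes at most
\[
\frac3s\,e^{-\pi\sqrt n/(2s)}\int_{-\infty}^\infty e^{\pi t/(2s)-(t_+)^2/2}\,dt
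\]
per unit. The integral is finite and depends only on $s$.

\paragraph{Lower bound.} Take one unit with $\zeta=0$ and $w_j=s/\sqrt N$, and let $n$ be even. All couplings of order $n$ are equal. For $|S|=n$, dominated convergence in Eq.~\eqref{eq:exact}, with dominating function $\nu(k)(ks)^n/\sqrt{n!}$, gives
\[
T_n\ge\binom Nn^{1/2}|J_S|\ \xrightarrow[N\to\infty]{}\ \int_0^\infty\frac{(ks)^ne^{-k^2s^2/2}}{\sqrt{n!}}\,\nu(k)\,dk .
\]
The integrand is positive, so we may keep only $\sqrt n\le ks\le\sqrt n+1$. The function $n\ln u-u^2/2$ is stationary at $\sqrt n$, and its second derivative is at least $-2$ beyond that point. Together with $n!\le e\,n^{n+1/2}e^{-n}$, this bounds the fraction below by $e^{-3/2}n^{-1/4}$. Finally, $\nu(k)\ge2e^{-\pi k/2}/k$. The limit is thus at least a constant depending on $s$ times $n^{-3/4}e^{-\pi\sqrt n/(2s)}$, and half of it is exceeded at some finite $N$.\qed

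\section{The reverse mapping: RBMs that encode hard problems}\label{app:hard}

We prove Theorem~\ref{thm:hard}.

\subsection{Subset Sum}

The reduction follows the pattern used for voting power indices~\cite{pk}. For one unit with $w_1=w_2=B$, Eq.~\eqref{eq:id} gives
\begin{equation}\label{eq:pair}
J_{12}=\frac14\,\E\ln\Big(1+\frac{\sinh^22B}{\cosh^2X}\Big),\qquad X=\zeta+\sum_{j\ge3}w_j\sigma_j .
\end{equation}
Let $t_1,\dots,t_m\le T$ be positive integers, and let $\mathcal N$ be the number of subsets with sum $T$. Choose $B=m$, $w_{j+2}=2Bt_j$ and $\zeta=2B(\sum_jt_j-2T)$. Then $s\le3m^{3/2}T$ and
\[
X=4B\Big(\sum_{j:\,\sigma_{j+2}=1}t_j-T\Big).
\]
Solutions have $X=0$, and all other configurations have $|X|\ge4B$. Hence
\[
J_{12}=\mathcal N\,2^{-m-1}\ln\cosh2m+\delta,\qquad0\le\delta\le\tfrac14e^{-4m}<0.01\cdot2^{-m}.
\]
Each solution contributes more than $0.66\cdot2^{-m}$. An estimate of $J_{12}$ within $\varepsilon=2^{-m}/4$ therefore determines $\mathcal N$, which proves (a).

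\subsection{Max-SAT}

It suffices to decide whether some assignment satisfies at least $t$ of the $m$ clauses, for $1\le t\le m$. We may assume that $N\ge4$ is even and that no clause repeats a variable. Identify an assignment with its set $S$ of true variables, and let $\mathrm{sat}(S)$ be the number of clauses it satisfies. Assignments with $|S|\le2$ are checked directly.

\paragraph{An energy whose couplings count clauses.} For a clause $C$ with $|C|$ literals, set $d_{Cj}=0$ if variable $j$ appears unnegated, $d_{Cj}=2$ if it appears negated, and $d_{Cj}=1$ if it does not appear. Put $y_C=\sum_jd_{Cj}\sigma_j$ and $y_0=\sum_j\sigma_j$. The factor $e^{\ii\pi d\sigma/4}$ equals $1$, $(1+\ii\sigma)/\sqrt2$ and $\ii\sigma$ for $d=0,1,2$. So the coefficient of $\sigma_S$ in $e^{\ii\pi y_C/4}$ is $\ii^{|S|}2^{-(N-|C|)/2}$ if $S$ violates $C$, and zero otherwise. In $e^{\ii\pi y_0/4}$ it is always $\ii^{|S|}2^{-N/2}$.

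Let $\gamma(y)=\mathrm{Re}[(1-\ii)e^{\ii\pi y/4}]$. Since $\mathrm{Re}[(1-\ii)\ii^n]=\pm1$ for every $n$, the coefficient of $\sigma_S$ in
\begin{equation}\label{eq:F}
F(\bm\sigma)=m\,\gamma(y_0)-\sum_C2^{-|C|/2}\gamma(y_C)
\end{equation}
has modulus $2^{-N/2}\,\mathrm{sat}(S)$.

\paragraph{Realization by an RBM.} In the spirit of Martens \textit{et al.}~\cite{martens}, we use parallel hidden units with shifted biases. Each of the $m+1$ terms of $F$ has the form $b\gamma(y)$, where $|b|\le m$ and $y$ is a linear form with integer values in $[-2N,2N]$. The second difference $\Delta^2\gamma=(\sqrt2-2)\gamma$ has modulus less than one. For each integer $u\in[-2N,2N]$, introduce a hidden unit with input $\beta_u(y-u)$, where
\[
\beta_u=N+m+\tfrac b2\,\Delta^2\gamma(u)\ \in\ [N+\tfrac m2,\,N+\tfrac{3m}2].
\]
Together these units contribute
\[
\sum_u\ln\cosh\big(\beta_u(y-u)\big)=\mathrm{const}+\sum_u\beta_u|y-u|+\sum_{u\neq y}\ln\big(1+e^{-2\beta_u|y-u|}\big).
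\]
The constant includes the $\ln2$ from the term $u=y$, which occurs exactly once in every configuration.

At interior integers $y$, the first sum on the right has second difference $2\beta_y$. It therefore equals $b\gamma(y)+(N+m)y^2$ plus an affine function of $y$. The quadratic and affine terms do not affect orders above two. The last sum is at most $(4N+1)e^{-2N-m}$. Over the $m+1$ terms of $F$, these remainders total at most $(4N+1)e^{-2N}\le2^{-N/2}/8$. Since $\ln\cosh$ is 1-Lipschitz, the parameters can be rounded to $O(N+\log m)$ bits while changing the energy by at most another $2^{-N/2}/8$.

We have built an RBM with $\Nh=(m+1)(4N+1)$ and $s=O(\sqrt N(N+m))$ such that
\[
\Big|\,2^{N/2}|J_S|-\mathrm{sat}(S)\Big|\le\tfrac14\qquad\text{for all }|S|\ge3 .
\]
Take $\theta=2^{-N/2}(t-\frac14)$ and $\varepsilon=2^{-N/2}/8$. If $\mathrm{sat}(S)\ge t$, then $|J_S|\ge\theta$. If $\mathrm{sat}(S)\le t-1$, then $|J_S|<\theta-2\varepsilon$. Since $1/\theta\le\frac43\,2^{N/2}$ and $\theta/\varepsilon\le8m$, this proves (b).\qed

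The same construction applied to $F=\gamma(y_0)$, with $m=1$, uses $4N+1$ hidden units. All its couplings of order at least three have modulus at least $\theta=\frac34\,2^{-N/2}$, and there are $\Omega(\theta^{-2})$ of them.

\section{Computational costs}\label{app:cost}

We count arithmetic operations and evaluations of elementary functions. Before the search, we tabulate the products of $\mA_j$ and of $\mA_j+\mP_j$ over all dyadic intervals and all ranges $\{j+1,\dots,N\}$. There are $O(N)$ such products, and each follows from earlier ones by one entrywise multiplication. These tables, and hence all the $\mathsf G_I$ of Eq.~\eqref{eq:weight}, cost $O(NR^2)$.

Each box carries its matrix $\mathsf U$. In step 2, the left half inherits $\mathsf U$, and the right half multiplies it by the tabulated product of $\mA_j$ over the left half. In step 3, we multiply by $\mP_j$ and go through $\mathcal D_j$ from left to right, with one tabulated factor per interval. The initial boxes are built in the same way. The vector of partial products in Eq.~\eqref{eq:cp} is carried along with $\mathsf U$ and gives the signed value $\Jt_S$. Each test therefore costs $O(R^2)$. Writing the output costs $O(\sum_{S\in\mathcal L}|S|)$, and this sum is at most $4M(\theta)$.

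Finite precision adds only logarithmic factors. The contractions involve no division, and the entries of $\mA_j$, $\mP_j$ and $\mA_j+\mP_j$ have modulus at most one. Also $\sum_r|c_r|\le\Nh D$, because $\nu(k)\le2/(\pi k^2)$. Rounding errors are thus amplified by at most a polynomial in $N$, $R$, $D$ and the length of the list, so $O(\log(2+NRD/\varepsilon))$ bits suffice. Applying Theorem~\ref{thm:map} with $\varepsilon/2$ leaves room for these errors, since the proof of Theorem~\ref{thm:search} only needs the computed values and norms to be within $\varepsilon$ of the true ones.

\end{document}
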